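\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Linearization by the implicit function theorem]
{Linearization of proper groupoids by the implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Zung's theorem: near a fixed point, a proper Lie groupoid of class $C^h$, $1\le h\le\infty$, is $C^h$-isomorphic to the action groupoid of a linear action of a compact Lie group. The isomorphism is obtained by solving one equation in a space of continuous functions on the isotropy group, and it preserves products because the solution is unique. The proof uses no Haar system, iterative scheme or flow, and it loses no derivatives.
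\end{abstract}

\maketitle

\section{Introduction}

An action of a compact Lie group can be linearized near a fixed point by a single average \cite{Bochner}. Weinstein \cite{W-Problems,W-Regular} conjectured that proper Lie groupoids are also linearizable near their fixed points, and Zung \cite{Zung03,Zung06} proved it. The aim of this note is to derive Zung's theorem, in every class of differentiability, directly from the implicit function theorem.

We work in the setting of \cite{Zung03}. Fix $h\in\{1,2,\dots,\infty\}$; the word \emph{smooth} will mean of class $C^h$. The data are as follows.

i) A smooth groupoid $M\rightrightarrows B$, with source $s$ and target $t$. We regard $B$ as the submanifold of units of $M$. The product $pq$ is defined when $s(p)=t(q)$.

ii) A \emph{fixed point} $x_0\in B$, that is, a point with $s^{-1}(x_0)=t^{-1}(x_0)$. This fiber is a group, denoted by $G$.

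iii) \emph{Properness}: $G$ is a compact Lie group, possibly disconnected, and $s$ and $t$ are smooth fiber bundles with fiber $G$.

The \emph{orbit} of $x\in B$ is $t(s^{-1}(x))$, and a union of orbits is called \emph{invariant}. An action of $G$ on a manifold $X$ has an \emph{action groupoid} $G\times X\rightrightarrows X$, in which $(g,x)$ goes from $x$ to $g\cdot x$ and $(g,a\cdot x)(a,x)=(ga,x)$. It is called \emph{linear} if $X$ is an invariant open neighborhood of $0$ in a representation of $G$.

\begin{thm}[Zung]\label{thm:main}
Let $M\rightrightarrows B$ be a proper groupoid of class $C^h$, $1\le h\le\infty$, with a fixed point $x_0$, as above. Over every sufficiently small invariant open neighborhood of $x_0$, it is $C^h$-isomorphic to a linear action groupoid of $G$.
\end{thm}

The passage from fixed points to general orbits is carried out in \cite{W-Regular,CS}, and we do not return to it.

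We begin with the usual reductions \cite{W-Regular,Zung03}. By iii), $s$ is a closed map. Hence every neighborhood of $G$ in $M$ contains $s^{-1}(D)$ for some open $D\ni x_0$. Every such $D$ contains an invariant open neighborhood of $x_0$, namely $B\setminus s(t^{-1}(B\setminus D))$. To \emph{shrink $B$} will mean to restrict the groupoid to an invariant open neighborhood of $x_0$. We may thus assume that $B$ is open in $\bbR^d$, that $x_0=0$, and that we have a smooth trivialization
\begin{equation}\label{eq:triv}
(\phi,s):M\to G\times B,\qquad \phi|_G=\Id .
\end{equation}

It suffices to find, after shrinking $B$, a smooth \emph{homomorphism} $\psi:M\to G$ such that $(\psi,s):M\to G\times B$ is a diffeomorphism. Indeed, let $\Theta$ be the inverse diffeomorphism, and put $g\cdot x=t(\Theta(g,x))$. Then
\[
\Theta(1_G,x)=x,\qquad \Theta(g,a\cdot x)\,\Theta(a,x)=\Theta(ga,x),
\]
because in each equality the two sides have the same image under $(\psi,s)$. So $G$ acts smoothly on $B$, fixing $0$, and $\Theta$ is an isomorphism from the action groupoid to $M$. Let $\rho(g)$ be the derivative of $x\mapsto g\cdot x$ at $0$, and let $dg$ be the Haar probability measure of $G$. Bochner's map
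\[
\beta(x)=\int_G\rho(g)^{-1}(g\cdot x)\,dg
\]
is smooth and satisfies $D\beta(0)=\Id$ and $\beta(a\cdot x)=\rho(a)\beta(x)$. It therefore linearizes the action on every small invariant open neighborhood of $0$.

Our plan is to look first for the \emph{inverse} of $\psi$, one source fiber at a time. From a continuous map $\theta:G\to s^{-1}(x)$ we build, by averaging over $G$, a map $\psi_\theta:s^{-1}(x)\to G$, and we impose the equation
\begin{equation}\label{eq:balanced}
\psi_\theta\circ\theta=\Id_G .
\end{equation}
Over $x_0$ this equation simply reads $\theta=\Id$, so over each nearby point it has exactly one solution close to the trivialization \eqref{eq:triv}. Right translations of the groupoid carry solutions to solutions. By uniqueness the solutions are translates of one another, and this says that the maps $\psi_\theta$ together form a homomorphism.

Let us compare this with the known proofs. Zung iterates an average taken with respect to a Haar system, following Grove, Karcher and Ruh \cite{GKR}, and proves convergence by $C^k$ estimates. Trentinaglia \cite{Tr} iterates an average of connections. Crainic and Struchiner \cite{CS} deform the groupoid to its linear model and use Moser's method, while del Hoyo and Fernandes \cite{dHF} use exponential maps of compatible metrics. The shortest proof we know is Meinrenken's refinement \cite{Me} of \cite{CS}. It combines the existence of Haar densities, an averaging lemma which produces multiplicative vector fields, and the functorial normal form for Euler-like vector fields, itself a Moser argument. It applies along any closed invariant submanifold, which we do not attempt here.

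The proofs after Zung's are written for $C^\infty$ groupoids. They pass through objects on the tangent bundle, which is only of class $C^{h-1}$, so as they stand they do not give Theorem \ref{thm:main} for finite $h$. In the proof below the unknown $\theta$ is substituted into the structure maps but never differentiated, and all integrals are over the fixed group $G$. All values of $h$ are therefore treated at once.

Several of our ingredients are borrowed. The average defining $\psi_\theta$ is modeled on those of Grove and Karcher \cite{GK}, of \cite{GKR} and of \cite{Zung03}. Projecting a Euclidean mean back to $G$ is a familiar substitute for the Riemannian center of mass; compare \cite{W-Invariant}. Taking maps \emph{from} $G$ as the unknowns was Weinstein's original proposal \cite{W-Invariant,W-Regular}, and deducing invariance from uniqueness is the principle of Cartan's fixed point theorem. What we have not found in the literature is Equation \eqref{eq:balanced} and its use in place of an iteration.

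Section 2 defines $\psi_\theta$ and proves two identities for it. In Section 3 we solve \eqref{eq:balanced} and finish the proof. Two closing remarks deal with real-analytic groupoids and with a weaker notion of properness.

\section{The averaging formula}

\subsection{A projection onto $G$}

Like every compact Lie group, $G$ can be realized as a closed subgroup of some $O(n)\subset\bbR^{n\times n}$. Give $\bbR^{n\times n}$ its standard Euclidean norm, and let $N$ be the open $\varepsilon$-neighborhood of $G$. By the tubular neighborhood theorem, for small $\varepsilon$ the nearest point map $\pi:N\to G$ is well defined and $C^\infty$. Left and right multiplications by elements of $G$ are isometries which preserve $G$. Hence they preserve $N$, and
\begin{equation}\label{eq:pi}
\pi(aXb)=a\,\pi(X)\,b\qquad(a,b\in G,\ X\in N).
\end{equation}

\subsection{Balanced frames}

By a \emph{frame} at $x\in B$ we mean any continuous map $\theta:G\to s^{-1}(x)$. For $p\in s^{-1}(x)$, consider the matrix
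\begin{equation}\label{eq:A}
A_\theta(p)=\int_G\phi\big(p\,\theta(k)^{-1}\big)\,k\;dk .
\end{equation}
Call $\theta$ \emph{admissible} if $A_\theta$ takes its values in $N$. In that case define $\psi_\theta:s^{-1}(x)\to G$ by
\begin{equation}\label{eq:psi}
\psi_\theta(p)=\pi\big(A_\theta(p)\big)\,\pi\big(A_\theta(x)\big)^{-1}.
\end{equation}
Call $\theta$ \emph{balanced} if it is admissible and $\psi_\theta\circ\theta=\Id_G$.

\begin{lem}\label{lem:identities}
a) If $\theta$ is an admissible frame at $x_0$, then $\psi_\theta=\Id_G$.

b) Let $\theta$ be a balanced frame at $x$, let $a\in G$, and put $q=\theta(a)$. Then $\theta^a(k)=\theta(ka)\,q^{-1}$ is a balanced frame at $t(q)$, and
\begin{equation}\label{eq:translate}
\psi_{\theta^a}(p)=\psi_\theta(pq)\,\psi_\theta(q)^{-1}\qquad\text{whenever } s(p)=t(q).
\end{equation}
\end{lem}

\begin{proof}
a) Since $\phi|_G=\Id$, we have $A_\theta(p)=p\,A_\theta(x_0)$ for $p\in G$. Now apply \eqref{eq:pi}.

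b) By the invariance of Haar measure,
\[
A_{\theta^a}(p)=\int_G\phi\big(pq\,\theta(ka)^{-1}\big)\,k\;dk=A_\theta(pq)\,a^{-1}.
\]
So $\theta^a$ is admissible. Using this formula at $p$ and at the unit $t(q)$, we get from \eqref{eq:pi}
\[
\psi_{\theta^a}(p)=\pi\big(A_\theta(pq)\big)\,\pi\big(A_\theta(q)\big)^{-1}=\psi_\theta(pq)\,\psi_\theta(q)^{-1}.
\]
In particular $\psi_{\theta^a}(\theta^a(g))=\psi_\theta(\theta(ga))\,\psi_\theta(\theta(a))^{-1}=ga\,a^{-1}=g$.
\end{proof}

\section{Proof of the theorem}

\subsection{Spaces of continuous maps}

All spaces of continuous maps on compact sets carry the supremum norm. We need two standard facts.

The first is the implicit function theorem (see, e.g., \cite[\S15]{De}). Let $E$ be a Banach space, and let $F$ be a $C^h$ map from a neighborhood of $(0,0)$ in $\bbR^d\times E$ to $E$, with $F(0,0)=0$ and $D_uF(0,0)$ invertible. Then for every small $r>0$ there is a neighborhood of $0\in\bbR^d$ on which the equation $F(x,u)=0$ has exactly one solution $u=u_x$ with $\|u\|<r$, and on which $x\mapsto u_x$ is $C^h$.

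The second is that substitution into a smooth map is a smooth operation.

\begin{lem}\label{lem:subst}
Let $K$ be a compact metric space and $O\subset K\times\bbR^m$ an open set. Let $f:O\to\bbR^l$ be continuous, together with its derivatives of order at most $h$ in the second variable. Then $f_*:w\mapsto f(\cdot,w(\cdot))$ is a $C^h$ map from the open set of those $w\in C(K,\bbR^m)$ whose graph lies in $O$ to $C(K,\bbR^l)$.
\end{lem}

\begin{proof}
Both $f$ and its derivative $\partial f$ in the second variable are uniformly continuous on a compact neighborhood of the graph of $w$. So $f_*$ and $(\partial f)_*$ are continuous, and the mean value inequality gives
\[
\|f_*(w+v)-f_*(w)-(\partial f)_*(w)\,v\|=o(\|v\|).
\]
Thus $Df_*$ is $(\partial f)_*$ followed by a bounded linear map, and we conclude by induction on the order of differentiation.
\end{proof}

\subsection{Existence and uniqueness of balanced frames}

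Choose a norm on the Lie algebra $\fg$ of $G$ such that $\exp$ is a diffeomorphism from the open unit ball onto its image, with inverse $\log$. Let $E=C(G,\fg)$, and let $\sigma:G\times B\to M$ be the inverse of \eqref{eq:triv}. Each pair $(x,u)\in B\times E$ defines a frame at $x$:
\[
\theta_{x,u}(g)=\sigma\big(g\,e^{u(g)},x\big).
\]

The following two maps are smooth:
\begin{align}
M\times E&\to\bbR^{n\times n}, & (p,u)&\mapsto A_{\theta_{s(p),u}}(p),\label{eq:smooth1}\\
B\times E&\to C(G,\bbR^{n\times n}), & (x,u)&\mapsto A_{\theta_{x,u}}\circ\theta_{x,u}.\label{eq:smooth2}
\end{align}
Indeed, \eqref{eq:smooth2} is obtained in three steps. We form the function $w(g,k)=(x,u(g),u(k))$ on $K=G\times G$, substitute it into
\[
f(g,k;x,\xi,\eta)=\phi\big(\sigma(ge^{\xi},x)\,\sigma(ke^{\eta},x)^{-1}\big)\,k,
\]
and integrate over $k$. The first and last steps are bounded linear maps, and the middle one is smooth by Lemma \ref{lem:subst}. For \eqref{eq:smooth1} we do the same with $K=G$, $w(k)=(p,u(k))$ and $f(k;p,\eta)=\phi\big(p\,\sigma(ke^\eta,s(p))^{-1}\big)k$, taking $p$ in a chart.

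\begin{lem}\label{lem:unique}
After shrinking $B$, there are a number $0<r<1$ and a smooth map $B\to E$, $x\mapsto u_x$, with $u_{x_0}=0$, such that $u_x$ is the only $u$ with $\|u\|<r$ for which $\theta_{x,u}$ is balanced.
\end{lem}

\begin{proof}
For $(x,u)=(x_0,0)$, both $\theta_{x,u}$ and $A_{\theta_{x,u}}$ are the identity map of $G$. By continuity and the compactness of $G$, for $(x,u)$ near $(x_0,0)$ the frame $\theta=\theta_{x,u}$ is admissible, and
\[
F(x,u)(g)=\log\big(g^{-1}\,\psi_\theta(\theta(g))\big)
\]
defines an element $F(x,u)$ of $E$. It vanishes exactly when $\theta$ is balanced. The map $F$ is smooth, since it results from substituting $X=A_\theta\circ\theta$ and $Y=A_\theta(x)$ into $\log\big(g^{-1}\pi(X)\pi(Y)^{-1}\big)$. By Lemma \ref{lem:identities} a),
\[
F(x_0,u)=u .
\]
So $D_uF(x_0,0)=\Id$, and the implicit function theorem applies.
\end{proof}

\subsection{The homomorphism}

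\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\theta_x=\theta_{x,u_x}$, and define $\psi:M\to G$ by
\[
\psi(p)=\psi_{\theta_{s(p)}}(p).
\]
This map is smooth, because \eqref{eq:smooth1}, $\pi$ and $x\mapsto u_x$ are smooth.

\emph{The map $(\psi,s)$ is a diffeomorphism.} By Lemma \ref{lem:identities} a), $\psi|_G=\Id$. Since $s$ is a submersion with fiber $G$, the differential of $(\psi,s)$ is invertible at every point of $G$. As $(\psi,s)$ is also injective on the compact set $G$, it is an injective local diffeomorphism on a neighborhood of $G$. After shrinking $B$, this neighborhood is all of $M$. Finally $(\psi,s)$ is onto $G\times B$, because $\theta_x$ is balanced, so that $\theta_x(g)$ is sent to $(g,x)$. In particular, every element of $M$ has the form $\theta_x(a)$.

\emph{The map $\psi$ is a homomorphism.} The function
\[
(x,a,g)\mapsto g^{-1}\,\phi\big(\theta_x(ga)\,\theta_x(a)^{-1}\big)
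\]
is continuous on $B\times G\times G$, and it equals $1_G$ when $x=x_0$. After shrinking $B$, it takes its values in $\exp\{\xi\in\fg:|\xi|<r\}$. Now take any $q=\theta_x(a)\in M$, and put $y=t(q)\in B$. By what we have just arranged, the frame $(\theta_x)^a$ equals $\theta_{y,u}$ for some $u$ with $\|u\|<r$. It is balanced by Lemma \ref{lem:identities} b), so $(\theta_x)^a=\theta_y$ by Lemma \ref{lem:unique}. Formula \eqref{eq:translate} now reads
\[
\psi(p)=\psi(pq)\,\psi(q)^{-1}\qquad\text{whenever } s(p)=t(q).
\]

Thus $\psi$ has the two properties to which the theorem was reduced in the introduction.
\end{proof}

\begin{remark}
If the data i)--iii), including the local trivializations of $s$, are real-analytic, then so is the linearization constructed above. Indeed, $\pi$ is analytic, and so are all the maps $f$ to which Lemma \ref{lem:subst} was applied. By compactness, the Taylor series of such an $f$ in the second variable satisfy uniform Cauchy bounds along the graph of $w$, so $f_*$ is analytic. The implicit function theorem holds for analytic maps of Banach spaces \cite[\S15]{De}. Hence $x\mapsto u_x$, $\psi$ and $\beta$ are analytic. The analytic case was suggested in \cite{Zung03,Zung06}, and Mart\'{\i}nez Torres \cite{MT} treated it by complexifying Zung's iteration.
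\end{remark}

\begin{remark}
Crainic and Struchiner \cite{CS} do not assume that $s$ is a fiber bundle. Their version of the fixed point theorem reduces to Theorem \ref{thm:main} as follows. Keep i) and ii), with $M$ Hausdorff and $s,t$ submersions, and assume only that $G$ is a compact Lie group. Extend the inclusion $G\to\bbR^{n\times n}$ smoothly to $M$ and compose with $\pi$. This gives a retraction $\phi$ of a neighborhood of $G$ onto $G$. By the inverse function theorem, $(\phi,s)$ maps some open set $H\supset G$ diffeomorphically onto a product $G\times B'$.

Put $H_x=H\cap s^{-1}(x)$, and let $U$ be the set of those $x\in B'$ such that
\[
x\in H_x\qquad\text{and}\qquad H_{t(q)}=H_x\,q^{-1}\ \text{ for all } q\in H_x .
\]
Then $x_0\in U$. The set $U$ is open, since by compactness of $G$ the inclusions $H_xq^{-1}\subset H$ and $H_{t(q)}\,q\subset H$, for all $q\in H_x$, are open conditions on $x$. If $x\in U$ and $q\in H_x$, then $y=t(q)$ lies in $U$: we have $y=qq^{-1}\in H_y$, and $H_{t(p)}=H_x(pq)^{-1}=H_y\,p^{-1}$ for $p\in H_y$. So $H\cap s^{-1}(U)$ is an open subgroupoid over $U$ which satisfies i)--iii), and Theorem \ref{thm:main} linearizes it. If $(s,t):M\to B\times B$ is proper at $(x_0,x_0)$, then this subgroupoid contains every arrow with both ends close enough to $x_0$. In that case $M$ itself is linear over a neighborhood of $x_0$.
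\end{remark}

\end{document}
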